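\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Finite axioms for star-free expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
 Regular expressions have no finite equational axiomatisation.
 We show that star-free expressions do have one, answering a question of Boja\'nczyk, Lewandowski, and Michno.
 This holds both when star-free languages are written with complement and when they are written with a restricted Kleene star.
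 In the second case four identities suffice beyond the semiring laws. One of them counts modulo two and cannot be omitted, even though the languages involve no groups.
\end{abstract}
\maketitle

\section{Introduction}

The equations between regular expressions are governed by finite groups.
Redko~\cite{redko} proved that no finite set of identities implies them all, and Conway~\cite{conway} traced the obstruction to the cyclic groups of prime order.
Conway also attached an identity to each finite group. Krob~\cite{krob} proved that these, together with a few basic laws, are complete, and \'Esik~\cite{esik} extended the theorem to iteration theories.
Finite systems are known if one allows rules of inference~\cite{salomaa,salomaatixier,kozen}, or adds residuals to the signature~\cite{pratt}.

The regular languages that involve no groups are the \emph{star-free} ones~\cite{schutzenberger65}.
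They have two classical syntaxes. One replaces the star by complement. The other keeps the regular operations, but only uses the star where the result is again star-free~\cite{schutzenberger75}.
Boja\'nczyk, Lewandowski, and Michno~\cite{blm} recently asked whether star-free regular expressions have a finite equational axiomatisation.

We answer this question positively for both syntaxes.
With complement, a single identity expresses that the suffix order is well-founded, and this makes the method of derivatives~\cite{brzozowski,salomaatixier} purely equational.
Without complement that identity is not available, and more work is needed. We prove that the semiring laws together with
\begin{align*}
 (x+y)^* &= (x^*y)^*x^*, & 1^*&=1, \\
 (xy)^* &= 1+x(yx)^*y, & x^*&=(1+x)(xx)^*
\end{align*}
derive every true equation between expressions all of whose subexpressions denote star-free languages.

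The last axiom may come as a surprise, because it is the identity of the group of order two. The identities of aperiodic monoids already follow from the other three~\cite{krob}, but those three turn out to be incomplete even for the star-free fragment.
Our method is to derive a form of Simon's factorisation forest theorem~\cite{simon} from the axioms, and then to substitute the matrix of an automaton into it. It applies equally when some groups are allowed: only the identities of the simple groups that occur have to be added. Allowing all groups recovers Krob's theorem, which we do not assume.

Section~\ref{sec:complement} settles the syntax with complement. Section~\ref{sec:conway} collects what we need about matrices and group identities. Section~\ref{sec:ramsey} constructs the factorisations, and Section~\ref{sec:complete} deduces completeness. Finally, Section~\ref{sec:limits} shows that several natural strengthenings fail. Throughout, $A$ is a finite nonempty alphabet, $\sem{e} \subseteq A^*$ is the language of an expression $e$, and $x \leq y$ abbreviates the equation $x+y=y$. All derivations are in equational logic.

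\section{Expressions with complement}\label{sec:complement}

This section gives a finite axiomatisation for the usual syntax of star-free languages.

\begin{definition}
 \emph{Star-free terms} are built from variables, the letters of $A$, and the constants $0$, $1$, $\top$, using union $+$, intersection $\wedge$, complement $\neg$, and concatenation. A \emph{star-free expression} is a term without variables. An equation between terms is \emph{valid} if it holds whenever subsets of $A^*$ are assigned to the variables.
\end{definition}

Here $0$, $1$, and $\top$ denote the empty language, the language containing only the empty word, and $A^*$. Concatenation binds more tightly than $\wedge$. Put
\[
 \alpha = \neg 1 \wedge \neg\big((\neg 1)(\neg 1)\big),
\]
which denotes the set of words of length one.

\begin{definition}
 The system $\mathsf{SF}$ consists of the laws of a Boolean algebra for $(+,\wedge,\neg,0,\top)$, the laws of a semiring for $(+,\cdot,0,1)$, the identities
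 \begin{align}
  \top &= 1+\alpha\top \tag{S1} \\
  1 \wedge \alpha x &= 0 \tag{S2} \\
  (x \wedge \alpha)y \wedge (z \wedge \alpha)w &= (x \wedge z \wedge \alpha)(y \wedge w) \tag{S3} \\
  x &\leq \top\big(x \wedge \neg(\alpha x)\big) \tag{S4}
 \end{align}
 and the following description of the alphabet:
 \begin{equation}
  \sum_{a \in A} a = \alpha, \qquad a \wedge b = 0 \quad \text{for distinct } a,b \in A. \tag{S5}
 \end{equation}
\end{definition}

All these equations are valid. For (S4), let $w$ be a word in $x$, and let $v$ be its shortest suffix in $x$. Then $v$ is not in $\alpha x$, as otherwise deleting its first letter would give a shorter such suffix.

Let $K$ be the algebra of star-free expressions modulo provable equality. An \emph{expansion} of $x \in K$ is an equation
\[
 x = o_x + \sum_{a \in A} a x_a
\]
with $o_x \in \{0,1\}$ and \emph{coefficients} $x_a \in K$. Call $D \subseteq K$ \emph{closed} if each of its elements has an expansion with coefficients in $D$. The next lemma is Brzozowski's finiteness argument for derivatives~\cite{brzozowski}, carried out in $K$.

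\begin{lemma}\label{lem:closed}
 Every element of $K$ lies in a finite closed set.
\end{lemma}
\begin{proof}
 We use induction on expressions. The set $\{0,1,\top\} \cup A$ is closed by (S1) and (S5). Unions of closed sets are closed, and expansions can be added coefficientwise.

 By (S2), (S3), and (S5), distinct letters $a$ and $b$ satisfy
 \[
  1 \wedge ay = 0, \qquad ay \wedge bw = 0, \qquad ay \wedge aw = a(y \wedge w).
 \]
 Given an expansion of $x$, put $x' = o' + \sum_a a(\neg x_a)$, where $\{o_x,o'\}=\{0,1\}$. The three equations give $x \wedge x'=0$, while $x+x'=1+\alpha\top=\top$. Thus $x'=\neg x$. It follows that the Boolean subalgebra generated by a finite closed set is closed. It is also finite, which deals with the Boolean operations.

 For concatenation, let $x \in D$ and $y \in E$ with $D$ and $E$ finite and closed. For $d \in D$ we have
 \[
  dy = o_d o_y + \sum_{a} a(d_a y + o_d y_a).
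 \]
 So the finite sums of elements of $Dy \cup E$ form a closed set containing $xy$. This set is finite because addition is idempotent.
\end{proof}

\begin{theorem}\label{thm:complement}
 Star-free expressions $e$ and $f$ denote the same language if and only if $\mathsf{SF}$ proves $e=f$.
\end{theorem}
\begin{proof}
 Soundness was noted above. For completeness, passing to the symmetric difference reduces us to showing that $\sem{e}=\emptyset$ implies $e=0$ in $K$. Choose a finite closed set $D$ containing $e$, and put
 \[
  D_0=\{d \in D \mid \sem{d}=\emptyset\}, \qquad x = \sum_{d \in D_0} d.
 \]
 If $d \in D_0$, then $o_d=0$ and every $d_a$ lies in $D_0$, so $d \leq \alpha x$. Hence $x \leq \alpha x$, that is, $x \wedge \neg(\alpha x)=0$. Now (S4) gives $e \leq x \leq \top 0=0$.
\end{proof}

The same proof accommodates the star at the cost of one more identity.

\begin{corollary}
 Regular expressions with complement are axiomatised by $\mathsf{SF}$ together with $x^*=1+(x \wedge \neg 1)x^*$.
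\end{corollary}
\begin{proof}
 Only Lemma~\ref{lem:closed} needs a new case. Let $D$ be a finite closed set containing $x$ and $1$. As $x \wedge \neg 1=\sum_a ax_a$, every $d \in D$ satisfies
 \[
  dx^* = o_d + \sum_a a(d_ax^* + o_d x_a x^*).
 \]
 So the finite sums of elements of $Dx^*$ form a finite closed set containing $x^*$.
\end{proof}

\begin{example}
 Axiom (S4) cannot be omitted. Consider the sets of words over $A$ whose length is an ordinal below $\omega^2$. Every nonempty such word is uniquely a letter followed by a word, so all the other axioms hold. But the valid equation $\top=1+\top\alpha$ fails, since a word of length $\omega$ has no last letter.
\end{example}

\section{Matrices and group identities}\label{sec:conway}

From now on we work with regular expressions, built from letters, $0$, and $1$ by union, concatenation, and star. The axioms no longer mention particular letters, so we treat letters as variables and may substitute for them. This section introduces the axioms and shows that they pass to matrices.

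\begin{definition}\cite{conway,bloomesik}
 An \emph{idempotent Conway semiring} is a semiring with a unary operation $(-)^*$ satisfying:
 \begin{align}
  (x+y)^* &= (x^*y)^*x^* \tag{C1} \\
  (xy)^* &= 1+x(yx)^*y \tag{C2} \\
  1^* &= 1 \tag{C3}
 \end{align}
 We will also consider the \emph{parity identity}:
 \begin{equation}
  x^* = (1+x)(xx)^* \tag{C4}
 \end{equation}
\end{definition}

Write $x^+=xx^*$. From (C2) we get $x^*=1+x^+=1+x^*x$ and $(xy)^*x=x(yx)^*$. Hence (C1) can also be written as $(x+y)^*=x^*(yx^*)^*$, and (C3) gives $1+1=1$. Applying (C1) to $1+x$ and to $x+1$ gives $(1+x)^*=x^*=x^{**}x^*$. Since $1 \leq x^* \leq x^{**}$, it follows that $x^*x^*=x^*$.

\begin{proposition}\cite{conway,bloomesik}\label{prop:matrices}
 If a semiring with a star satisfies (C1) and (C2), then the star extends uniquely to square matrices in such a way that
 \begin{equation}\label{eq:block}
  \begin{pmatrix} W & X \\ Y & Z \end{pmatrix}^{*}
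  =
  \begin{pmatrix} T & TXZ^* \\ Z^*YT & Z^*+Z^*YTXZ^* \end{pmatrix},
  \qquad T=(W+XZ^*Y)^*,
 \end{equation}
 whenever $W$ and $Z$ are square. This star satisfies (C1) for square matrices and (C2) for rectangular ones.
\end{proposition}

In particular, if $K$ is an idempotent Conway semiring then so is $\Mat_n(K)$. By~\eqref{eq:block}, a star-preserving homomorphism still preserves the star when applied entrywise to matrices, and the identification of $\Mat_n(\Mat_m(K))$ with $\Mat_{nm}(K)$ preserves the star. By (C2), the star commutes with conjugation by permutation matrices.

For a finite group $G$, let $K[G]$ consist of the $G \times G$ matrices of the form $X=(x_{g^{-1}h})_{g,h}$. These are the matrices that commute with the permutation matrices of left translations, so $K[G]$ is a subsemiring closed under the star. Taking the sum of any row gives a semiring homomorphism $\varepsilon \colon K[G] \to K$.

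\begin{definition}\cite{conway}
 The \emph{group identity} of $G$ is the following identity in the variables $x_g$, which is valid for languages:
 \begin{equation}
  \varepsilon(X^*)=\varepsilon(X)^* \tag{$\mathrm{I}_G$}
 \end{equation}
\end{definition}

\begin{example}\label{ex:parity}
 Let $G$ have order two, write $X=\left(\begin{smallmatrix} x & y \\ y & x \end{smallmatrix}\right)$, and put $z=yx^*$. Then $\varepsilon(X)^*=x^*z^*$, while~\eqref{eq:block} gives
 \[
  \varepsilon(X^*) = (x+yx^*y)^*(1+yx^*) = x^*(zz)^*(1+z) = x^*(1+z)(zz)^*.
 \]
 So (C4) implies $(\mathrm{I}_G)$, and setting $x=0$ gives the converse.
\end{example}

The next two facts are known from the work of Krob~\cite{krob} and \'Esik~\cite{esik}. We include their short proofs.

\begin{lemma}\label{lem:groups}
 Let $K$ be an idempotent Conway semiring and $G$ a finite group.
 \begin{enumerate}
  \item If $K$ satisfies $(\mathrm{I}_G)$, then so does $\Mat_n(K)$.
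  \item If $N$ is a normal subgroup of $G$, and $K$ satisfies $(\mathrm{I}_N)$ and $(\mathrm{I}_{G/N})$, then $K$ satisfies $(\mathrm{I}_G)$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 For (1), the hypothesis says that $\varepsilon$ preserves the star. Hence so does the entrywise map $\Mat_n(K[G]) \to \Mat_n(K)$. Reordering the index set $n \times G$ as $G \times n$ identifies this map with $\varepsilon \colon \Mat_n(K)[G] \to \Mat_n(K)$.

 For (2), choose coset representatives $t_1,\ldots,t_k$, and index $G$ by the products $nt_i$ with $n \in N$. This cuts each $X \in K[G]$ into $k \times k$ blocks belonging to $K[N]$. Applying $\varepsilon$ to every block gives a matrix $\overline{X} \in K[G/N]$ with $\varepsilon(\overline{X})=\varepsilon(X)$. The map $X \mapsto \overline{X}$ preserves the star by $(\mathrm{I}_N)$. Therefore $(\mathrm{I}_{G/N})$ gives $\varepsilon(X^*)=\varepsilon(\overline{X}{}^*)=\varepsilon(\overline{X})^*=\varepsilon(X)^*$.
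\end{proof}

A matrix is \emph{Boolean} if its entries are $0$ or $1$. Because $1+1=1$, such matrices multiply as relations, and they commute with scalars. The following computation is the reason that idempotents matter in the next section.

\begin{lemma}\label{lem:idempotent}
 In an idempotent Conway semiring, $(xE)^+=x^+E$ for every scalar $x$ and every Boolean matrix $E$ with $E^2=E$.
\end{lemma}
\begin{proof}
 We may assume $E \neq 0$. Write $i \to j$ when $E_{ij}=1$. This relation is transitive, so it is a preorder on the indices $l$ with $l \to l$. Choose representatives $r_1,\ldots,r_k$ of the classes of this preorder, listed so that $r_i \to r_j$ implies $i \leq j$. Let $U$ consist of the corresponding columns of $E$, and $V$ of the corresponding rows.

 If $i \to j$, then there are arbitrarily long paths from $i$ to $j$, and a long enough one repeats an index. Hence $i \to r_l \to j$ for some $l$. This shows that $UV=E$. The matrix $P=VU$ is the restriction of $E$ to the representatives, so it is transitive and upper triangular, with ones on the diagonal.

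 Any such matrix satisfies $x^*I \leq (xP)^* \leq x^*P$, where $I$ is the identity matrix. Indeed, write $P=\left(\begin{smallmatrix} 1 & Q \\ 0 & P' \end{smallmatrix}\right)$. Then
 \[
  (xP)^* = \begin{pmatrix} x^* & x^*xQ(xP')^* \\ 0 & (xP')^* \end{pmatrix},
 \]
 and the bounds follow by induction, using $x^*xx^* \leq x^*$ and $QP' \leq Q$.

 Finally, (C2) gives $(xE)^+=U(xP)^*(xV)$. This lies between $x^+UV$ and $x^+UPV$, and both of these equal $x^+E$.
\end{proof}

\section{Ramsey expressions}\label{sec:ramsey}

We now show that the axioms can split the set of all words into pieces on which a given monoid homomorphism is constant, using iteration only at idempotents. As a statement about languages this is a form of the factorisation forest theorem~\cite{simon}. The induction by local divisors comes from~\cite{diekertkufleitner}; our task is to make each step a derivation.

Fix a set $\G$ of finite simple groups. A \emph{divisor} of a monoid is a quotient of a submonoid. A \emph{$\G$-monoid} is a finite monoid such that every simple group dividing it is isomorphic to a member of $\G$. This class is closed under divisors and finite products. For $\G=\emptyset$ it is the class of aperiodic monoids, which is the case of main interest.

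\begin{definition}
 The system $\mathsf{C}(\G)$ consists of the semiring laws, (C1)--(C4), and $(\mathrm{I}_G)$ for each $G \in \G$.
\end{definition}

In this section and the next, equality of expressions means provable equality in $\mathsf{C}(\G)$.

\begin{definition}
 Let $\varphi \colon B \to M$ be a function from a finite alphabet to a finite monoid. The \emph{Ramsey expressions} for $\varphi$, and their \emph{values} in $M$, are generated as follows:
 \begin{itemize}
  \item a letter $b \in B$ has value $\varphi(b)$;
  \item if $r$ and $s$ have values $m$ and $n$, then $rs$ has value $mn$;
  \item if $r$ and $s$ both have value $m$, then so does $r+s$;
  \item if $r$ has value $m$ and $m^2=m$, then $r^+$ has value $m$.
 \end{itemize}
 For $Z \subseteq M$, an expression is \emph{$Z$-decomposable} if it equals a finite, possibly empty, sum of Ramsey expressions with values in $Z$.
\end{definition}

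If $e$ is $Z$-decomposable and $f$ is $Z'$-decomposable, then $e+f$ is $(Z \cup Z')$-decomposable and $ef$ is $ZZ'$-decomposable. If $e$ is $\{m\}$-decomposable for an idempotent $m$, then so is $e^+$. We extend this last observation in three steps.

\begin{lemma}\label{lem:leftzero}
 Suppose $Z \subseteq M$ satisfies $pq=p$ for all $p,q \in Z$. If $e$ is $Z$-decomposable, then so is $e^+$.
\end{lemma}
\begin{proof}
 We use induction on the number of summands, starting from $0^+=0$. Write $e=w+r$, where $r$ is a Ramsey expression of value $p \in Z$, and $w^+$ is $Z$-decomposable by induction. Then $v=rw^*=r+rw^+$ is $\{p\}$-decomposable. As $p$ is idempotent, so is $v^+$. By (C1),
 \[
  e^+ = e\,w^*(rw^*)^* = e(1+w^+)(1+v^+),
 \]
 and multiplying out finishes the proof.
\end{proof}

The next step is the one that needs the parity identity.

\begin{lemma}\label{lem:fibre}
 Let $S$ be a subsemigroup of $M$ in which $st=st'$ for all $s,t,t' \in S$. If $e$ is $S$-decomposable, then so is $e^+$.
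\end{lemma}
\begin{proof}
 Put $Z=\{st \mid s,t \in S\} \subseteq S$. For $p=st$ and $q$ in $Z$ we have $pq=s(tq)=st=p$. Since $ee$ is $Z$-decomposable, so is $(ee)^+$ by Lemma~\ref{lem:leftzero}. Now (C4) gives $e^+=(e+ee)(1+(ee)^+)$.
\end{proof}

Write $\Sigma B$ for the sum of the letters in $B$.

\begin{lemma}\label{lem:units}
 If $M$ is a $\G$-monoid and every $\varphi(b)$ is invertible, then $(\Sigma B)^+$ is $M$-decomposable.
\end{lemma}
\begin{proof}
 Let $G$ be the group of units of $M$. Its composition factors lie in $\G$, so $(\mathrm{I}_G)$ is derivable by Lemma~\ref{lem:groups}(2).

 Call a matrix whose rows and columns are indexed by subsets of $G$ \emph{graded} if its $(g,h)$ entry is always $\{g^{-1}h\}$-decomposable. Graded matrices are closed under sums and products. If $X$ is graded and has the same index set for rows and columns, then $X^*=I+X'$ with $X'$ graded. In size one this holds because the identity of $G$ is idempotent, and in larger sizes it follows from~\eqref{eq:block} by induction.

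 Apply this to $X=(x_{g^{-1}h})$, where $x_g$ is the sum of the letters $b$ with $\varphi(b)=g$. We find $(\Sigma B)^*=\varepsilon(X)^*=\varepsilon(X^*)=1+f$ for some $G$-decomposable $f$. Hence $(\Sigma B)^+=(\Sigma B)(1+f)$ is $G$-decomposable.
\end{proof}

For $\gamma \in M$, the \emph{local divisor} $M_\gamma$ is the set $\gamma M \cap M\gamma$ with multiplication $(m\gamma) \circ (\gamma n)=m\gamma n$ and identity $\gamma$~\cite{diekertkufleitner}. It divides $M$, being the image of the submonoid $\{m \mid \gamma m \in M\gamma\}$ under the homomorphism $m \mapsto \gamma m$. If $\gamma$ is not invertible, then $1 \notin M_\gamma$, so $|M_\gamma|<|M|$.

\begin{proposition}\label{prop:ramsey}
 If $M$ is a $\G$-monoid, then $(\Sigma B)^+$ is $M$-decomposable for every $\varphi \colon B \to M$.
\end{proposition}
\begin{proof}
 We use induction on $|M|$, and for fixed $M$ on $|B|$. By Lemma~\ref{lem:units} we may assume that $\gamma=\varphi(c)$ is not invertible for some $c \in B$. Put $y=(\Sigma(B \setminus \{c\}))^*$. By the inner induction, $y=1+r_1+\cdots+r_k$ for Ramsey expressions $r_i$. Axiom (C1) gives
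 \[
  (\Sigma B)^+ = (\Sigma B)\big(1+(yc)^+\big)(1+r_1+\cdots+r_k),
 \]
 so it suffices to decompose $(yc)^+$. We have $yc=u_0+\cdots+u_k$, where $u_0=c$ and $u_i=r_ic$ for $i \geq 1$. Each $u_i$ is a Ramsey expression whose value $n_i$ lies in $M\gamma$.

 Let $\pi \colon M\gamma \to M_\gamma$ be the semigroup homomorphism $\pi(n)=\gamma n$. Take new letters $t_0,\ldots,t_k$, and define $\psi(t_i)=\pi(n_i)$. As $M_\gamma$ is a smaller $\G$-monoid, the outer induction writes $(t_0+\cdots+t_k)^+$ as a sum of Ramsey expressions for $\psi$. Let $r \mapsto \widehat{r}$ be the substitution of $u_i$ for $t_i$. It remains to prove the following claim.
 \begin{quote}
  If $r$ is a Ramsey expression for $\psi$ of value $d$, then $\widehat{r}$ is $\pi^{-1}(d)$-decomposable with respect to $\varphi$.
 \end{quote}
 We use induction on $r$. The claim holds for letters by definition, and passes to sums and products because $\pi$ is a homomorphism. Suppose it holds for $r$, and that $d$ is idempotent. Then $S=\pi^{-1}(d)$ is a subsemigroup of $M$. For $s=m\gamma \in S$ and $t \in S$, the product $st=m\gamma t=md$ does not depend on $t$. So Lemma~\ref{lem:fibre} gives the claim for $r^+$.
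\end{proof}

\section{Expressions without complement}\label{sec:complete}

We are ready to axiomatise the second syntax. A \emph{$\G$-language} is a language recognised by a $\G$-monoid. We use two classical facts: the $\G$-languages contain the finite languages and are closed under union and concatenation~\cite{eilenberg}, and for $\G=\emptyset$ they are exactly the star-free languages~\cite{schutzenberger65}.

\begin{definition}
 A \emph{$\G$-expression} is a regular expression in which every subexpression of the form $f^*$ denotes a $\G$-language. For $\G=\emptyset$ we speak of \emph{aperiodic expressions}.
\end{definition}

\begin{example}
 The expressions $(ab)^*$ and $(aa+aaa)^*$ are aperiodic. The expression $(1+a)(aa)^*$ is not, although its language is star-free.
\end{example}

Every star-free language has an aperiodic expression. In fact, Sch\"utzenberger~\cite{schutzenberger75} showed that the star-free languages are generated from the finite ones by union, concatenation, and the star of prefix codes of bounded synchronisation delay.

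The next lemma is the usual construction of the position automaton, together with a bound on its groups.

\begin{lemma}\label{lem:automaton}
 For every $\G$-expression $e$ there are a Boolean row $\lambda$, a Boolean column $\mu$, and a homomorphism $\rho$ from $A^*$ to Boolean square matrices, such that $\rho(A^*)$ is a $\G$-monoid and
 \[
  e = \lambda\Big(\sum_{a \in A} a\rho(a)\Big)^{*}\mu.
 \]
\end{lemma}
\begin{proof}
 We first write $e=o+uN^*v$. Here $o \in \{0,1\}$, the column $v$ is Boolean, the entries of the row $u$ and of the square matrix $N$ are sums of letters, and every entry of $N^*$ denotes a $\G$-language. For $0$, $1$, and letters, the $1 \times 1$ matrix $N=0$ will do. For a sum, take block diagonal data. For a product $e_1e_2$, take $o=o_1o_2$ and
 \[
  u=\begin{pmatrix} u_1 & o_1u_2 \end{pmatrix}, \qquad
  N=\begin{pmatrix} N_1 & v_1u_2 \\ 0 & N_2 \end{pmatrix}, \qquad
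  v=\begin{pmatrix} v_1o_2 \\ v_2 \end{pmatrix}.
 \]
 In both cases the required properties follow from~\eqref{eq:block}.

 For a star $e^*$, start from the data for $e$, and put $g=uN^*v$. Then $g^*=e^*$, and (C1) and (C2) give
 \[
  (N+vu)^* = N^* + N^*v\,g^*uN^*.
 \]
 The entries of this matrix denote $\G$-languages, because $e^*$ does by hypothesis. Moreover $1+u(N+vu)^*v=1+g+gg^*g=e^*$. This completes the induction.

 Now define Boolean matrices $\rho(a)$, $\lambda$, and $\mu$ by
 \[
  \sum_a a\rho(a) = \begin{pmatrix} 0 & u \\ 0 & N \end{pmatrix}, \qquad
  \lambda=\begin{pmatrix} 1 & 0 \end{pmatrix}, \qquad
  \mu=\begin{pmatrix} o \\ v \end{pmatrix}.
 \]
 By~\eqref{eq:block} the stated equation holds, and the entries of $(\sum_a a\rho(a))^*$ denote $\G$-languages. These are the languages $\{w \mid \rho(w)_{ij}=1\}$. Choose one homomorphism $\theta$ from $A^*$ to a $\G$-monoid that recognises them all. Then $\theta(w)$ determines $\rho(w)$, so $\rho(A^*)$ is a quotient of $\theta(A^*)$.
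\end{proof}

\begin{theorem}\label{thm:main}
 Two $\G$-expressions denote the same language if and only if $\mathsf{C}(\G)$ proves them equal.
\end{theorem}
\begin{proof}
 The axioms are valid, so it suffices to prove completeness. Suppose $\sem{e_1}=\sem{e_2}=L$, and choose $\lambda_i$, $\rho_i$, $\mu_i$ for $e_i$ by Lemma~\ref{lem:automaton}. Let $M$ be the image of $\varphi=(\rho_1,\rho_2)$. It is a $\G$-monoid, and we regard each $\rho_i$ as a homomorphism on $M$. Proposition~\ref{prop:ramsey} gives a derivable identity
 \begin{equation}\label{eq:ramsey}
  (\Sigma A)^* = 1+r_1+\cdots+r_k,
 \end{equation}
 where $r_j$ is a Ramsey expression of value $m_j \in M$.

 Let $K$ be the semiring of regular expressions over $A$ modulo provable equality. By Proposition~\ref{prop:matrices}, Example~\ref{ex:parity}, and Lemma~\ref{lem:groups}(1), each $\Mat_n(K)$ satisfies $\mathsf{C}(\G)$. So for $i=1,2$ we may substitute the matrix $a\rho_i(a)$ for each letter $a$ in~\eqref{eq:ramsey}. Under this substitution, a Ramsey expression $r$ of value $m$ becomes the matrix $r\rho_i(m)$. This follows by induction on $r$: letters, sums, and products are immediate, and iteration is Lemma~\ref{lem:idempotent}. Therefore
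 \[
  e_i = \lambda_i\mu_i + \sum_{j=1}^k r_j\,\big(\lambda_i\rho_i(m_j)\mu_i\big)
 \]
 in $K$. For any word $w$, the Boolean scalar $\lambda_i\rho_i(w)\mu_i$ equals $1$ exactly when $w \in L$. Since every element of $M$ is the image of a word, the right-hand side does not depend on $i$. Thus $e_1=e_2$ in $K$.
\end{proof}

Taking $\G$ to be empty gives the promised finite axiomatisation.

\begin{corollary}\label{cor:aperiodic}
 Two aperiodic expressions denote the same language if and only if their equality follows from the semiring laws and (C1)--(C4). \qed
\end{corollary}

\begin{remark}
 The derivations in Theorem~\ref{thm:complement} only pass through star-free expressions. Those in Corollary~\ref{cor:aperiodic} may pass through regular expressions that are not aperiodic, as (C4) itself shows.
\end{remark}

\section{Limits of finite axiomatisation}\label{sec:limits}

We end with three ways in which one might hope to improve the theorems: dropping the parity identity, enlarging the class of expressions, and allowing variables under the complement. None of them works.

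\begin{proposition}
 The true equation $(aa+aaa)^*=1+aa\,a^*$ between aperiodic expressions does not follow from the semiring laws and (C1)--(C3).
\end{proposition}
\begin{proof}
 Let $\{1,a,z\}$ be the monoid in which $a^2=z$ and $z$ is absorbing. Its subsets form a commutative semiring without zero divisors. Adjoin an element $\infty$ that is absorbing for addition and for multiplication by nonzero elements. Call $X$ \emph{large} if $X=\infty$ or $a \in X$. Put $X^*=\infty$ if $X$ is large, and $X^*=X \cup \{1\}$ otherwise.

 The elements that are not large are the subsets of the submonoid $\{1,z\}$, and on these the star is the union of all powers. So (C3) holds, as does (C1) when neither argument is large. If either argument is large, both sides of (C1) equal $\infty$. By commutativity, (C2) reduces to $X^*=1+XX^*$, which holds in both cases. But at $\{a\}$, the two sides of the given equation evaluate to $\{1,z\}$ and $\infty$.
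\end{proof}

For the second point, recall Conway's form of Redko's theorem~\cite{conway}. Given finitely many identities between regular expressions that are valid for languages over every alphabet, the identity
\begin{equation}\label{eq:cyclic}
 a^* = (1+a+\cdots+a^{p-1})(a^p)^*
\end{equation}
does not follow from them when $p$ is a sufficiently large prime. Both sides of~\eqref{eq:cyclic} denote a star-free language. So it is not enough in Corollary~\ref{cor:aperiodic} to restrict the language of the whole expression. We can also determine exactly which sets of groups may be allowed.

\begin{corollary}
 Let $\G$ be a set of pairwise non-isomorphic finite simple groups that contains, up to isomorphism, every simple divisor of each of its members. The true equations between $\G$-expressions follow from finitely many valid identities if and only if $\G$ is finite.
\end{corollary}
\begin{proof}
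 If $\G$ is finite, apply Theorem~\ref{thm:main}. By the classification of finite simple groups, only finitely many of them have all their prime divisors in a given finite set. So an infinite $\G$ contains cyclic groups of infinitely many prime orders $p$. For these primes, \eqref{eq:cyclic} is an equation between $\G$-expressions.
\end{proof}

Finally, Theorem~\ref{thm:complement} is about expressions, in which letters stand for themselves. It has no analogue for terms with variables, by a standard encoding of grammars as language equations.

\begin{proposition}
 If $|A| \geq 2$, the valid equations between star-free terms are not recursively enumerable. The same holds if variables range only over star-free languages.
\end{proposition}
\begin{proof}
 Whether a word $w$ belongs to the value of a term depends only on which factors of $w$ belong to the values of the variables. So an invalid equation already fails for finite languages. Hence the two notions of validity agree, and the invalid equations are recursively enumerable. It remains to show that validity is undecidable.

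 Take two context-free grammars in Chomsky normal form, not generating the empty word, with disjoint nonterminals and start symbols $S$ and $S'$. For each nonterminal $X$ take a variable $x_X$, and put
 \[
  r_X = \sum_{X \to a} a + \sum_{X \to YZ} (x_Y \wedge \neg 1)(x_Z \wedge \neg 1).
 \]
 Let $d$ be the sum over all $X$ of the symmetric differences of $x_X$ and $r_X$. Suppose no factor of $w$ lies in $d$. By induction on length, a factor of $w$ then lies in $x_X$ exactly when $X$ generates it. On the other hand, $d$ is empty when each $x_X$ is the language generated by $X$. Therefore
 \[
  x_S \wedge x_{S'} \wedge \neg(\top d \top) = 0
 \]
 is valid if and only if the two grammars generate disjoint languages, and this is undecidable~\cite{barhillel}.
\end{proof}

\end{document}
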